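\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{Persistence and regularity beyond maximal growth of the Hilbert function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be a homogeneous ideal of a polynomial ring $S$, generated in degrees $\le n$, and suppose that the Hilbert function of $S/J$ misses Macaulay's bound by $\ell$ in passing from degree $n$ to degree $n+1$. When $\ell=0$, Gotzmann's theorem says that the growth stays maximal and that $J$ is $n$-regular. We extend both statements to every $\ell$. At the next step Macaulay's bound is missed by at most $\ell(\ell+1)$, and this is sharp. The regularity of $J$ is bounded by a function of $n$ and $\ell$ alone, whatever the number of variables or generators. This rests on a structure theorem, which reduces the problem to Stillman's conjecture (the Ananyan--Hochster theorem) for $\ell+2$ forms. We also show that the dimension of the base locus is at most $\ell$ less than it is for maximal growth, as predicted by Chiantini and Migliore, and we obtain a decomposition theorem for subschemes of projective space.
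\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

\section{Introduction}

Let $S=K[x_1,\dots,x_r]$ be a polynomial ring over an algebraically closed field of arbitrary characteristic, let $J\subset S$ be a homogeneous ideal, and let $h_A$ be the Hilbert function of $A=S/J$. Macaulay's theorem bounds $h_A(n+1)$ by a number $h_A(n)^{\langle n\rangle}$ depending only on $n$ and $h_A(n)$. We call
\[
\delta_A(n)=h_A(n)^{\langle n\rangle}-h_A(n+1)
\]
the {\it defect} of $A$ in degree $n$. Defect $0$ is {\it maximal growth}, and defect $1$ is {\it almost maximal growth}.

Assume that $J$ is generated in degrees $\le n$. If the growth in degree $n$ is maximal, Gotzmann \cite{Go} proved that it is maximal in all later degrees and that $J$ is $n$-regular. In particular, $h_A(n)$ determines the dimension of the base locus of $[J]_n$. Bigatti, Geramita and Migliore \cite{BGM} used this to find large subsets of a finite set of points lying on special varieties, extending work of Davis \cite{Da} in the plane. Gotzmann's theorem has been carried over to modules \cite{Ga}, exterior algebras \cite{AHH} and toric varieties \cite{Ab}, always under a hypothesis of extremal growth.

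Chiantini and Migliore \cite{CM} took up the case of defect $1$. They showed that the dimension of the base locus drops by at most one, gave consequences for points, and proved a persistence statement in two variables. In \cite[Section 7]{CM} they asked for further extensions of Gotzmann's theorem, for the behavior of the base locus when the defect is any number $\ell$, and for consequences when the base locus has higher dimension. The purpose of this paper is to give a theory that is valid for every $\ell$ and does not depend on $r$.

Our first result, Theorem \ref{persistence}, is that
\[
\delta_A(n+1)\ \le\ \delta_A(n)\,\bigl(\delta_A(n)+1\bigr).
\]
Equality occurs for every value of $\delta_A(n)$, and the case $\delta_A(n)=0$ is the persistence theorem. We also bound $h_A$ from below in all later degrees, again sharply. The closest earlier result that we know is Kuzmanovski's extension of Green's crystallization principle \cite{Ku}. In characteristic zero, it bounds the growth of $J$ in terms of $r$ and the generators of a strongly stable initial ideal in degrees $\le n+1$.

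Our second result extends the regularity statement. Ananyan and Hochster \cite{AH1}, in their solution of Stillman's conjecture, proved that the regularity of ideals generated by at most $m$ forms of degree $\le n$ has a finite maximum $\St(m,n)$, over all polynomial rings. We show in Theorem \ref{regularity} that if $\delta_A(n)=\ell$ then
\[
\reg J\ \le\ \max\bigl\{\St(\ell+2,n),\ (2n+2)^{(\ell+2)!}\bigr\},
\]
with no restriction on the number of generators. Conversely, $m$ forms of degree $n$ in at least $m$ variables have defect at most $\binom m2$. So Gotzmann's theorem and Stillman's bound for forms of one degree are instances of a single principle: a bounded defect forces bounded regularity. Both theorems are used in the proof.

The reason for this principle is a dichotomy, Theorem \ref{structure}. Either the growth becomes maximal modulo $\ell+2$ general linear forms, or $J$ agrees in degrees $\ge n$ with an ideal built from $\ell+2$ forms by adjoining variables and multiplying by forms. The second alternative is modeled on the normal form of Murai and Hibi \cite{MH} for ideals with a critical Hilbert function.

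We then have two geometric results. Theorem \ref{baselocus} shows that the dimension of the base locus drops by at most $\ell$, as predicted in \cite{CM}. In characteristic zero, restrictions on this dimension also follow from the recent proof of the Eisenbud--Green--Harris conjecture \cite{OAI}, which we do not use. Theorem \ref{decomposition} is a decomposition theorem in the style of \cite{Da} and \cite{BGM} for subschemes that need not be reduced or finite. It assumes that $\ell$ is small compared with the last term of the binomial expansion of $h_A(n)$. For a finite set it counts exactly the points on the positive-dimensional part of the base locus.

The method is to distribute the defect over the $r$ steps of a general flag of linear forms. The numbers involved are essentially Cartan's characters (see \cite{BCGGG}), and the idea of comparing general linear sections with those of a lex segment comes from Green \cite{Gr}. The new fact is Theorem \ref{locate}: below a threshold determined by $h_A(n)$, the steps that carry some defect form an interval ending at the threshold.

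\section{Preliminaries}

We write $S_t$ and $[J]_t$ for the components of degree $t$. For subspaces $U$ and $V$ of $S$, we let $UV$ be the span of the products, $(V)$ the ideal generated by $V$, and $V:U=\{g \mid gU\subset V\}$.

\begin{defn}
Let $k$ and $n$ be positive integers. The {\it $n$-binomial expansion} of $k$ is the unique expression
\[
k=\binom{a_n+n}{n}+\dots+\binom{a_j+j}{j},\qquad a_n\ge\dots\ge a_j\ge0,\quad j\ge1.
\]
Following \cite{CM} we put $MG(k,n)=a_n$. We also put $mg(k,n)=a_j$ and
\[
G(t)=G_{k,n}(t)=\sum_{i=j}^n\binom{a_i+i+t-n}{i+t-n}\qquad(t\ge0),
\]
where terms with negative lower entry are zero. Then $G(n)=k$, and $k^{\langle n\rangle}$ is defined to be $G(n+1)$. We set $0^{\langle n\rangle}=0$.
\end{defn}

Monomials are ordered lexicographically, with $x_1>\dots>x_r$. A {\it lex segment} consists of the first so many monomials of a given degree, and we identify it with its span. We let $m(w)$ be the largest index of a variable dividing the monomial $w$. For a set $\Lambda$ of monomials, $\Lambda^{(i)}$ denotes the set of $w\in\Lambda$ with $m(w)\le i$.

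\begin{defn}
Let $V\subset S_n$ be a subspace and let $\Lambda$ be the lex segment of the same degree and dimension. The {\it defect} of $V$ is $\delta(V)=\dim S_1V-\dim S_1\Lambda$. We call $V$ {\it Gotzmann} if $\delta(V)=0$.
\end{defn}

\begin{thm}\label{classical}
Let $V$ and $\Lambda$ be as above, and let $y$ be a general linear form.
\begin{itemize}
\item[(i)] (Macaulay) For $d\ge0$ we have $\dim S_dV\ge\dim S_d\Lambda$. If $V$ has codimension $k>0$, then $S_d\Lambda$ is a lex segment of codimension $G(n+d)$.
\item[(ii)] (Green) The image of $V$ in $S/(y)$ has dimension at least $|\Lambda^{(r-1)}|$.
\item[(iii)] (Gotzmann) If $V$ is Gotzmann then so is every $S_dV$, and $(V)$ is $n$-regular. In particular the syzygies of $(V)$ are generated by linear ones.
\item[(iv)] (Bayer--Stillman) Let $J$ be generated in degrees $\le m$. If its image in $S/(y)$ is $m$-regular and $[J:y]_m=[J]_m$, then $J$ is $m$-regular.
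\end{itemize}
\end{thm}

\begin{proof}
For (i) and (ii) see \cite[Section 4.2]{BH} and \cite{Gr}. For (iii) see \cite{Go}; this formulation is in \cite[Section 4]{MH}. Part (iv) follows from \cite[Theorem 1.10]{BS}.
\end{proof}

By (i) we have $0\le\delta([J]_n)\le\delta_A(n)$. The second inequality is an equality if $J$ has no minimal generator of degree $n+1$.

\begin{notn}\label{notation}
Unless we say otherwise, $V$ is a subspace of $S_n$ of codimension $k>0$, with $n\ge1$. We let $\Lambda$ be its lex segment, and put $b=mg(k,n)$ and $\sigma_i=|\Lambda^{(i)}|$. Let
\[
u=x_{s_1}\cdots x_{s_n},\qquad s_1\le\dots\le s_n,
\]
be the largest monomial of degree $n$ outside $\Lambda$. Put $s_0=1$ and $p=s_n-1$, so that $p\le r-1$. Let $P$ be the ideal generated by the monomials
\[
x_{s_1}\cdots x_{s_{t-1}}x_s\qquad(1\le t\le n,\ \ s_{t-1}\le s<s_t).
\]
These are $p$ minimal generators, and they involve only $x_1,\dots,x_p$.
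\end{notn}

\begin{lem}\label{lex}
The following hold.
\begin{itemize}
\item[(a)] For $t\le n$, $[P]_t$ is a lex segment, and $[P]_n=\Lambda$. The Hilbert function of $S/P$ is $G$, and $b=r-p-1$.
\item[(b)] For $d\ge1$,
\[
\dim S_d\Lambda=\sum_{w\in\Lambda}\binom{r-m(w)+d}{d}=\sum_{i=1}^r\sigma_i\binom{r-i+d-1}{d-1}.
\]
In particular $\dim S_1\Lambda=\sigma_1+\dots+\sigma_r$, and adding the next monomial $w$ to a lex segment raises this dimension by $r-m(w)+1\ge1$.
\item[(c)] If $1\le i\le p$, there is a lex segment $\Lambda'$ of degree $n-1$ in $x_1,\dots,x_i$, of dimension $\sigma_i-\sigma_{i-1}$, with $\Lambda^{(i)}=\langle x_1,\dots,x_i\rangle\Lambda'$.
\item[(d)] For $t\le n$ we have $\dim(V:S_{n-t})\le\dim[P]_t$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Comparing sorted sequences of indices shows that $[P]_t$ is spanned by the monomials larger than $x_{s_1}\cdots x_{s_t}$. If $j$ is the exponent of $x_{p+1}$ in $u$, the monomials outside $P$ give the decomposition
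\[
S/P=\bigoplus_{q=1}^{n-j}x_{s_1}\cdots x_{s_{q-1}}K[x_{s_q+1},\dots,x_r]\ \oplus\ x_{s_1}\cdots x_{s_{n-j}}K[x_{p+1},\dots,x_r].
\]
In degree $n$ this is the binomial expansion of $k$, with $a_j=r-p-1$. In degree $t$ it gives $G(t)$.

(b) Each monomial of $S_d\Lambda$ is uniquely a product of some $w\in\Lambda$ and a monomial in $x_{m(w)},\dots,x_r$.

(c) If $w$ has degree $n$ and $m(w)\le p$, then $w>u$ if and only if $w/x_{m(w)}\ge u/x_{p+1}$. Let $\Lambda'$ consist of the monomials of degree $n-1$ in $x_1,\dots,x_i$ that are $\ge u/x_{p+1}$. Then $\Lambda'$ generates $\Lambda^{(i)}$, and $x_i\Lambda'=\Lambda^{(i)}\setminus\Lambda^{(i-1)}$.

(d) By Macaulay's theorem the lex segment of $V:S_{n-t}$ lies in $\Lambda:S_{n-t}$. This equals $[P]_t$, since $x_r$ is a non-zerodivisor on $S/P$.
\end{proof}

\section{Persistence of a small defect}\label{sec-pers}

Choose a general basis $y_1,\dots,y_r$ of $S_1$ and put $U_i=\langle y_{i+1},\dots,y_r\rangle$. Thus $U_0=S_1$ and $U_r=0$. Let $V^{(i)}$ be the image of $V$ in $S/(U_i)$, which is a polynomial ring in $i$ variables, and put $v_i=\dim V^{(i)}$. Repeated use of Green's theorem gives $v_i\ge\sigma_i$. For $1\le i\le r$ define
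\[
\rho_i=\dim (U_{i-1}V/U_iV),\qquad \epsilon_i=\rho_i-\sigma_i.
\]
We call $\epsilon_i$ the defect at {\it level} $i$, and we say that level $i$ is {\it tight} if $\epsilon_i=0$. Note that
\begin{equation}\label{partial}
\rho_1+\dots+\rho_i=\dim (S_1V/U_iV).
\end{equation}

\begin{lem}\label{levels}
We have $\epsilon_i\ge0$ and $\epsilon_1+\dots+\epsilon_r=\delta(V)$. If level $i$ is tight, then $v_i=\sigma_i$ and
\begin{equation}\label{tight}
S_1\cdot\bigl(V\cap(U_i)\bigr)\subset U_iV.
\end{equation}
If levels $1,\dots,i$ are all tight, then $V^{(i)}$ is Gotzmann of dimension $\sigma_i$.
\end{lem}

\begin{proof}
The number $\rho_i$ is the rank of $\times y_i:V\to S_1V/U_iV$. Since $(U_i)$ is prime, the kernel lies in $V\cap(U_i)$. Hence $\rho_i\ge v_i\ge\sigma_i$. If equality holds, the kernel is all of $V\cap(U_i)$. For fixed general $U_i$ this is so for a dense set of forms $y_i$, which gives (\ref{tight}).

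The sum of the $\epsilon_i$ is computed by (\ref{partial}) and Lemma \ref{lex}(b). Finally, the space generated by $V^{(i)}$ in degree $n+1$ is a quotient of $S_1V/U_iV$. If the first $i$ levels are tight, its dimension is therefore at most $\sigma_1+\dots+\sigma_i$, which is the value for $\Lambda^{(i)}$.
\end{proof}

For the next two proofs, fix $i\le r-1$ and put
\[
U=U_{i+1},\qquad T=S/(U),\qquad \bar V=V^{(i+1)},\qquad Q=\frac{S_1V}{UV+S_1\cdot(V\cap(U))}.
\]
Multiplication induces surjections
\[
T_1\otimes\bar V\xrightarrow{\ \mu\ }Q\xrightarrow{\ \pi\ }T_1\bar V .
\]

\begin{lem}\label{symmetry}
Assume that level $i$ is tight, and let $V'=\bar V:T_1$. Then $\bar V:y=V'$ for general $y\in T_1$, and $\dim V'=v_{i+1}-\sigma_i$. Moreover
\[
\mu(z\otimes yg)=\mu(y\otimes zg)\qquad\text{for all }y,z\in T_1,\ g\in V'.
\]
\end{lem}

\begin{proof}
Let $y\in S_1$ be general, so that we may take $U_i=U+\langle y\rangle$. We use the same letters for linear forms and their images in $T$. Let $g\in\bar V:y$, and lift $yg$ to $f\in V$. Then $f\in(U_i)$. By (\ref{tight}), for each $z\in S_1$ there is $f'\in V$ with
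\[
zf\equiv yf'\pmod{UV}.
\]
Passing to $T$ and cancelling $y$, we see that $f'$ maps to $zg$. Hence $g\in V'$, and the congruence gives $\mu(z\otimes yg)=\mu(y\otimes zg)$. This identity is linear in $y$, so it holds for all $y$. Finally $\dim(\bar V:y)=v_{i+1}-v_i$, and $v_i=\sigma_i$.
\end{proof}

\begin{thm}\label{locate}
If level $i$ is tight and $i\le p-1$, then levels $1,\dots,i$ are all tight.
\end{thm}

\begin{proof}
Every space of linear forms has defect $0$, so we may assume $n\ge2$. The proof has three steps.

First we show that $V'$ is Gotzmann and $T_1V'=\bar V$. Let $\gamma=v_{i+1}-\sigma_{i+1}\ge0$. Since $i+1\le p$, Lemma \ref{lex}(c) gives a lex segment $\Lambda'$ of dimension $\sigma_{i+1}-\sigma_i$ that generates $\Lambda^{(i+1)}$. By Lemma \ref{symmetry}, the lex segment $\Lambda''$ of $V'$ consists of $\Lambda'$ and $\gamma$ further monomials. So Macaulay's theorem and Lemma \ref{lex}(b) give
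\[
v_{i+1}=\dim\bar V\ge\dim T_1V'\ge\dim T_1\Lambda''\ge\sigma_{i+1}+\gamma=v_{i+1}.
\]
Equality holds throughout, as claimed. By Gotzmann's theorem, $\bar V$ is Gotzmann and the syzygies of $(V')$ are generated by linear ones.

Next we show that $\pi$ is an isomorphism. The map
\[
T_1\otimes T_1\otimes V'\to Q,\qquad z\otimes y\otimes g\mapsto\mu(z\otimes yg),
\]
is surjective because $T_1V'=\bar V$. It is symmetric in $y$ and $z$ by Lemma \ref{symmetry}, so it factors through $T_2\otimes V'$. It kills the product of a linear form $z$ with any linear syzygy $\sum z_q\otimes g_q$, since $\sum z_qg_q=0$. These products span the kernel of $T_2\otimes V'\to T_2V'$. Hence $\dim Q\le\dim T_2V'=\dim T_1\bar V$, and $\pi$ is bijective.

Finally we count dimensions. By (\ref{tight}), the space $U_iV=UV+y_{i+1}V$ contains $S_1\cdot(V\cap(U))$. Therefore
\[
S_1V/U_iV\ \cong\ Q/\mu(y_{i+1}\otimes\bar V)\ \cong\ T_1\bar V/y_{i+1}\bar V .
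\]
Let $\bar\Lambda\supset\Lambda^{(i+1)}$ be the lex segment of $\bar V$. Green's theorem gives $|\bar\Lambda^{(i)}|\le v_i=\sigma_i$, so $\bar\Lambda^{(i)}=\Lambda^{(i)}$. Since $\bar V$ is Gotzmann, Lemma \ref{lex}(b) gives
\[
\dim T_1\bar V=\sigma_1+\dots+\sigma_i+v_{i+1}.
\]
So $\dim(S_1V/U_iV)=\sigma_1+\dots+\sigma_i$. By (\ref{partial}) this says that $\epsilon_1+\dots+\epsilon_i=0$.
\end{proof}

\begin{thm}\label{persistence}
Let $J\subset S$ be generated in degrees $\le n$, and let $A=S/J$. Assume that $k=h_A(n)>0$, and put $\ell=\delta_A(n)$ and $b=mg(k,n)$. Then:
\begin{itemize}
\item[(a)] for every $d\ge1$,
\[
0\ \le\ G(n+d)-h_A(n+d)\ \le\ \binom{b+\ell+d+1}{d}-\binom{b+d+1}{d};
\]
\item[(b)] $\delta_A(n+1)\le\ell(\ell+1)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $V=[J]_n$, so that $\delta(V)=\ell$. List the levels as $i_1\ge\dots\ge i_\ell$, with level $i$ appearing $\epsilon_i$ times. If $i_q\le p-1$, then by Theorem \ref{locate} each of the levels $i_q+1,\dots,p-1$ appears earlier in the list. Thus in all cases $i_q\ge p-q$, that is,
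\begin{equation}\label{positions}
r-i_q\le b+1+q .
\end{equation}

(a) The first inequality is Macaulay's. For the second we use Cartan's estimate. Let $M_i$ be the graded module $(V)/U_i\cdot(V)$. There are exact sequences
\[
M_i(-1)\xrightarrow{\times y_i}M_i\to M_{i-1}\to0,
\]
and $[M_0]_t=0$ for $t>n$. By induction on $d$ and $i$, starting from (\ref{partial}), we get
\[
\dim[M_i]_{n+d}\le\sum_{q=1}^i\rho_q\binom{i-q+d-1}{d-1}.
\]
Take $i=r$ and subtract the formula of Lemma \ref{lex}(b). With (\ref{positions}) this gives
\begin{equation}\label{cartan}
G(n+d)-h_A(n+d)\le\sum_{q=1}^{\ell}\binom{r-i_q+d-1}{d-1}\le\sum_{q=1}^{\ell}\binom{b+q+d}{d-1}.
\end{equation}
The last sum is the asserted bound.

(b) The lex segment of $S_1V$ consists of $S_1\Lambda$ and the next $\ell$ monomials $w_1>\dots>w_\ell$. Here $w_1=ux_{p+1}$. Passing from a monomial to the next one raises $m(w)$ by at most $1$, so $m(w_q)\le p+q$. By Lemma \ref{lex}(b),
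\[
h_A(n+1)^{\langle n+1\rangle}=G(n+2)-\sum_{q=1}^\ell\bigl(r-m(w_q)+1\bigr)\le G(n+2)-\sum_{q=1}^\ell(b+2-q).
\]
On the other hand (\ref{cartan}) gives $h_A(n+2)\ge G(n+2)-\sum_{q=1}^\ell(b+2+q)$. Subtracting, we obtain $\delta_A(n+1)\le\sum_{q=1}^\ell2q=\ell(\ell+1)$.
\end{proof}

\begin{ex}
Both bounds are sharp. Given $\ell\ge1$, $b\ge0$ and $n\ge2$, let $r=b+\ell+2$ and
\[
J=x_1^{n-1}\cdot(x_1,\dots,x_\ell)+(x_{\ell+1}^n).
\]
The two summands do not meet in degrees $<2n$. The lex segment of $[J]_n$ is obtained by replacing $x_{\ell+1}^n$ with $x_1^{n-1}x_{\ell+1}$, so $p=\ell+1$. For $d<n$, Lemma \ref{lex}(b) gives
\[
G(n+d)-h_A(n+d)=\binom{r-1+d}{d}-\binom{r-\ell-1+d}{d}.
\]
Thus the defect is $\ell$, and the upper bound in (a) is attained for all $d<n$. If $n\ge3$ and $r\ge2\ell+1$, then $m(w_q)=p+q$ for all $q$, and $\delta_A(n+1)=\ell(\ell+1)$.
\end{ex}

\section{The dimension of the base locus}

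Let $y$ be a general linear form, let $\bar V$ be the image of $V$ in $S/(y)$, and let $\bar\Lambda\supset\Lambda^{(r-1)}$ be its lex segment. Put $\alpha=\dim(S_1V:y)-\dim V\ge0$. Reducing $S_1V$ modulo $y$ and using Lemma \ref{lex}(b), we find
\begin{equation}\label{section}
\delta(V)=\delta(\bar V)+\alpha+\sum_{w\in\bar\Lambda\setminus\Lambda^{(r-1)}}\bigl(r-m(w)\bigr).
\end{equation}

\begin{thm}\label{baselocus}
Let $J\subset S$ be a homogeneous ideal and let $A=S/J$. Assume that $k=h_A(n)>0$ and $\delta_A(n)=\ell$. Then the base locus $B\subset\mathbb P^{r-1}$ of $[J]_n$ satisfies
\[
MG(k,n)-\ell\le\dim B\le MG(k,n),
\]
where the empty set has dimension $-1$.
\end{thm}

\begin{proof}
The upper bound follows from Macaulay's theorem. For any subspace $V\subset S_n$, let $c(V)$ be the number of pure powers in its lex segment. This is the height of the ideal generated by that segment, so $c(V)=r-1-MG(k,n)$ when $V$ has codimension $k>0$. It is enough to prove
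\[
\hgt(V)\le c(V)+\delta(V).
\]
We use induction on $n+r$. The cases $n=1$, $r=1$ and $V=S_n$ are clear.

In the other cases, $c(\bar V)-c(V)$ is the number of pure powers in $\bar\Lambda\setminus\Lambda^{(r-1)}$. So (\ref{section}) gives
\begin{equation}\label{compare}
c(\bar V)+\delta(\bar V)\le c(V)+\delta(V),
\end{equation}
with equality only if $\alpha=0$ and $\bar\Lambda\setminus\Lambda^{(r-1)}\subset\{x_{r-1}^n\}$. If $\hgt(V)<r$, then $\hgt(\bar V)=\hgt(V)$ and we are done by induction. So assume that $\hgt(V)=r$. Then $\hgt(\bar V)=r-1$, and it suffices to show that (\ref{compare}) is strict. Suppose that it is an equality.

If $x_{r-1}^n\in\bar\Lambda$, then $\bar V$ contains all forms of degree $n$. Since $\alpha=0$, Theorem \ref{classical}(iv) shows that $(V)$ is $n$-regular. As $S/(V)$ is artinian, this forces $V=S_n$, which we have excluded.

Hence $\dim\bar V=\sigma_{r-1}$, and $V'=V:y$ has dimension $\sigma_r-\sigma_{r-1}=\dim[P]_{n-1}$. If $g\in V'$ and $z\in S_1$, then $y(zg)\in S_1V$, so $zg\in V$ because $\alpha=0$. Thus $S_1V'\subset V$. Let $\nu$ be the number of generators of $P$ of degree $n$. Then $\dim(V/S_1V')=\nu-\delta(V')$. Also $c(V')\le p-\nu$, since $[P]_{n-1}$ lies in an ideal with $p-\nu$ generators. By induction,
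\[
\hgt(V)\le\hgt(V')+\nu-\delta(V')\le c(V')+\nu\le p<r,
\]
a contradiction.
\end{proof}

For $\ell=1$ this gives \cite[Theorems 3.1 and 3.4]{CM}. In general it leaves at most $\ell+1$ possibilities for the dimension. We do not claim that all of them occur.

\section{The structure of the ideal}

Section \ref{sec-pers} dealt with tight levels below $p$. We now study tight levels above $p$. They determine the Hilbert function in the degrees {\it preceding} $n$.

The {\it ancestor ideal} of $V$ (see \cite{Ia}) is the ideal $I$ generated in degrees $\le n$ with $[I]_t=V:S_{n-t}$ for $t\le n$. By Lemma \ref{lex}(d), $\dim[I]_t\le\dim[P]_t$ for $t\le n$.

\begin{defn}
We call $V$ {\it weakly critical} if $\dim[I]_t=\dim[P]_t$ for all $t\le n$. Equivalently, $h_{S/I}(t)=G(t)$ for $t\le n$.
\end{defn}

The critical spaces of \cite{MH} are Gotzmann, but a weakly critical space may have any defect. If $V$ is weakly critical, Macaulay's theorem shows that $I$ has no more minimal generators than $P$ in each degree. So $I$ has at most $p$ generators.

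For $i\ge p$, let $\lambda_i(t)$ be the dimension in degree $t$ of the ideal of $K[x_1,\dots,x_i]$ with the same generators as $P$. We allow $i>r$. Then
\begin{equation}\label{sum}
\lambda_{i+1}(t)=\lambda_i(0)+\dots+\lambda_i(t),
\end{equation}
and $\lambda_i(n)=\sigma_i$ for $p\le i\le r$. If $i\ge p+1$, this ideal is the one that Notation \ref{notation} attaches to a space of dimension $\lambda_i(n)$ in $i$ variables.

\begin{lem}\label{restrict}
Let $V$ be weakly critical, with ancestor ideal $I$, and let $y$ be a general linear form. Then $[I:y]_t=[I]_t$ for $t<n$. If $b\ge1$, the image of $V$ in $S/(y)$ is weakly critical, and its ancestor ideal is the image $\bar I$ of $I$.
\end{lem}

\begin{proof}
For $t\le n$, Green's theorem gives
\[
\lambda_r(t)-\dim[I:y]_{t-1}=\dim[\bar I]_t\ge\lambda_{r-1}(t)=\lambda_r(t)-\dim[I]_{t-1}.
\]
This proves the first assertion, and shows that $\dim[\bar I]_t=\lambda_{r-1}(t)$. If $b\ge1$ then $r-1\ge p+1$, and Lemma \ref{lex}(d) in $r-1$ variables gives the rest.
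\end{proof}

The next lemma goes in the opposite direction. It is proved by gluing forms along many hyperplanes.

\begin{lem}\label{lift}
Assume $b=mg(k,n)\ge1$. Let $R$ be a polynomial ring in $r+1$ variables. Let $W\subset R_n$ be a subspace whose image $W_y$ in $R/(y)\cong S$ is weakly critical of codimension $k$, for general $y\in R_1$. Then $W$ is contained in a weakly critical space $\widetilde W$ of dimension $\lambda_{r+1}(n)$. For general $y$, the ancestor ideal of $\widetilde W$ maps onto that of $W_y$.
\end{lem}

\begin{proof}
All statements about ideals in this proof refer to degrees $\le n$. Let $E_y\subset R$ be the preimage of the ancestor ideal of $W_y$. The spaces $[E_y]_t$ form algebraic families of constant dimension over a dense open set $\Omega$ of forms $y$. Let $\widetilde I$ be the ideal generated by the spaces $\bigcap_{y\in\Omega}[E_y]_t$, $t\le n$. It contains $W$.

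Let $N>\dim R_n$, let $z_1,\dots,z_N$ be general linear forms, and write $E_q=E_{z_q}$. For fixed $g$, the condition $g\in E_y$ is closed in $\Omega$. So each new general form cuts the intersection down until it reaches $\widetilde I$, and
\begin{equation}\label{intersection}
\widetilde I=E_2\cap\dots\cap E_N\subset E_1.
\end{equation}
Applying Lemma \ref{restrict} twice, we find for distinct indices $q,l,m$:
\begin{itemize}
\item[(1)] $E_q+(z_l)=E_l+(z_q)$, since both are the preimage of the ancestor ideal of the image of $W$ in $R/(z_q,z_l)$;
\item[(2)] $\times z_m$ is injective in degrees $<n$ on $R/E_q$ and on $R/(E_q+(z_l))$.
\end{itemize}
By (\ref{intersection}) and (2), $\times z_1$ is injective on $R/\widetilde I$ in degrees $<n$.

We claim that $\widetilde I+(z_1)=E_1$. Let $g\in[E_1]_t$. Suppose that we have modified $g$ by a multiple of $z_1$ so that $g\in E_1\cap\dots\cap E_{q-1}$, where $q\ge2$. By (1), the class $\bar g$ of $g$ in $C=R/E_q$ is divisible by each of $z_1,\dots,z_{q-1}$. It is then divisible by their product. Indeed, if $\bar g=z_1\cdots z_{l-1}f$ with $l<q$, then this product is zero in $C/z_lC$, and (2) shows that $f\in z_lC$. So we can subtract from $g$ a multiple of $z_1\cdots z_{q-1}$ and obtain an element of $E_q$. This element is still in $E_1\cap\dots\cap E_{q-1}$, because $z_l\in E_l$. At $q=N$ we reach an element of $\widetilde I$, which proves the claim.

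It follows that $\dim[\widetilde I]_t-\dim[\widetilde I]_{t-1}=\lambda_r(t)$, so $\dim[\widetilde I]_t=\lambda_{r+1}(t)$ by (\ref{sum}). By Lemma \ref{lex}(d), $\widetilde W=[\widetilde I]_n$ is weakly critical with ancestor ideal $\widetilde I$.
\end{proof}

\begin{prop}\label{upper}
If some level $i$ with $p+1\le i\le r-1$ is tight, then $V$ is weakly critical.
\end{prop}

\begin{proof}
Let $I\subset T=S/(U_{i+1})$ be the ancestor ideal of $V^{(i+1)}$, and let $y\in T_1$ be general. By Lemma \ref{symmetry} we have $V^{(i+1)}:y=V^{(i+1)}:T_1$. If $t<n$ and $yg\in[I]_{t+1}$, then $gT_{n-t-1}$ lies in this space, so $g\in[I]_t$. Hence, if $\bar I$ is the image of $I$ in $T/(y)$, we have
\[
\dim[I]_t=\dim[\bar I]_0+\dots+\dim[\bar I]_t\qquad(t\le n).
\]
Now $\dim[\bar I]_n=v_i=\sigma_i$ and $i\ge p+1$. So Lemma \ref{lex}(d) gives $\dim[\bar I]_t\le\lambda_i(t)$ for $t\le n$. But $\dim[I]_n\ge\sigma_{i+1}=\lambda_{i+1}(n)$, so by (\ref{sum}) all of these are equalities. Thus $V^{(i+1)}$ is weakly critical of dimension $\sigma_{i+1}$.

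Suppose that $p+2\le q<r$ and that $V^{(q)}$ is weakly critical of dimension $\sigma_q$. Lemma \ref{lift} shows that $V^{(q+1)}$ lies in a weakly critical space of dimension $\sigma_{q+1}$. Since $v_{q+1}\ge\sigma_{q+1}$, the two spaces are equal. We conclude by induction on $q$.
\end{proof}

\begin{defn}
An ideal is {\it built from $m$ forms} if it is obtained from an ideal with at most $m$ homogeneous generators by finitely many operations of the following kinds, applied to non-zero proper ideals:
\begin{itemize}
\item multiplying the ideal by a form;
\item adjoining a new variable $x$ to the ring, and replacing $I'$ by $(x)+I'[x]$.
\end{itemize}
\end{defn}

\begin{prop}\label{peel}
If $V$ is weakly critical and $\delta(V)\le\ell$, then its ancestor ideal $I$ is built from $\ell+2$ forms.
\end{prop}

\begin{proof}
We use induction on $n+r$. Since $I$ has at most $p$ generators, we may assume that $p\ge\ell+3$.

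\medskip
\noindent{\bf Case 1:} {\it $I$ contains a linear form $x$.} The image of $V$ in $S/(x)$ has the same codimension and defect as $V$, and its ancestor ideal is $I/(x)$. So it is weakly critical. It is non-zero because $p>1$. We apply induction to it.

\medskip
\noindent{\bf Case 2:} {\it $I$ contains no linear form.} Then $[P]_1=0$, so $x_1$ divides $u$ and $x_2^n\notin\Lambda$. At least one of the levels $2,\dots,p-1$ is tight, since there are more than $\ell$ of them. By Theorem \ref{locate} and Lemma \ref{levels}, $V^{(2)}$ is Gotzmann of dimension $\sigma_2\le n$. By Gotzmann's theorem it has a base point. So the base locus of $V$ meets a general line, and hence contains a hypersurface.

Write $V=fV_1$, with $\deg f=e\ge1$ and $V_1\subset S_{n-e}$. Then $\Lambda=x_1^e\Lambda_1$, where $\Lambda_1$ is the lex segment of $V_1$. Hence $\delta(V_1)=\delta(V)$. We have $V_1\ne S_{n-e}$, since otherwise $P=(x_1^e)$ and $p=1$. If $P_1$ and $I_1$ are the ideals attached to $V_1$, then $P=x_1^eP_1$ and $I=fI_1$. So $V_1$ is weakly critical, and we apply induction to it.
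\end{proof}

\begin{thm}\label{structure}
Let $V\subset S_n$ have codimension $k>0$ and defect $\ell$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] For $i=\max\{1,r-\ell-2\}$, the restriction $V^{(i)}$ is Gotzmann of dimension~$\sigma_i$.
\item[(b)] $V$ is weakly critical, and its ancestor ideal is built from $\ell+2$ forms.
\end{itemize}
If $\ell<mg(k,n)$, then (b) holds.
\end{thm}

\begin{proof}
At most $\ell$ levels fail to be tight. If one of the $b$ levels $p+1,\dots,r-1$ is tight, as must happen when $\ell<b$, then (b) follows from Propositions \ref{upper} and \ref{peel}.

Suppose that none of them is tight. Statement (a) is trivial for $i=1$, so assume that $i=r-\ell-2\ge2$. Two of the $\ell+2$ levels $i,\dots,r-1$ are tight, and one of the two is $\le p-1$. Theorem \ref{locate} and Lemma \ref{levels} now give (a).
\end{proof}

\begin{ex}
The number $\ell+2$ in (b) cannot be lowered. For $\ell\ge1$, the $\ell+2$ quadrics $x_1x_2,\dots,x_1x_{\ell+2},\ x_2x_{\ell+3}$ have no common factor, and they have $\binom{\ell+1}2+1$ independent linear syzygies. The lex segment has $\binom{\ell+2}2$, so the defect is $\ell$. Here $b=r-\ell-3$, which exceeds $\ell$ when $r$ is large.
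\end{ex}

\section{Bounding the regularity}

Recall that $\St(m,n)$ is the largest regularity of an ideal generated by at most $m$ forms of degree $\le n$ in a polynomial ring over $K$. By \cite[Theorem D]{AH1} it is finite, and bounded independently of $K$.

\begin{thm}\label{regularity}
Let $J\subset S$ be generated in degrees $\le n$, and assume that $\delta_{S/J}(n)=\ell$. Then
\[
\reg J\le\max\bigl\{\St(\ell+2,n),\ (2n+2)^{(\ell+2)!}\bigr\}.
\]
\end{thm}

We will use the following standard lemma, which goes back to Mumford \cite[Lecture 14]{Mu}.

\begin{lem}\label{mumford}
Let $J$ be generated in degrees $\le m$, and assume that its image modulo a general linear form $y$ is $m$-regular. Then $\reg J\le m+\dim[J^{sat}/J]_m$.
\end{lem}

\begin{proof}
Let $H=J^{sat}/J$. Since $y$ is a non-zerodivisor on $S/J^{sat}$, the module $H/yH$ is a submodule of finite length of $S/(J,y)$. So it vanishes in degrees $\ge m$. For $t\ge m$, the map $\times y:[H]_t\to[H]_{t+1}$ is therefore surjective, and its kernel is $[(J:y)/J]_t$. The kernel must vanish for some $t$ with $m\le t\le m+\dim[H]_m$. Now apply Theorem \ref{classical}(iv) in degree $t$.
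\end{proof}

\begin{proof}[Proof of Theorem \ref{regularity}]
Let $V=[J]_n$. For $m\ge n$, whether $J$ is $m$-regular depends only on its components of degree $\ge n$. So we may replace $J$ by $(V)$ or by the ancestor ideal $I$. We may assume that $V\ne S_n$, and we consider the two cases of Theorem \ref{structure}.

In case (b), $I$ is built from an ideal $I_0$ with at most $\ell+2$ generators. Let $D$ be the total degree of the forms by which we multiply. By the proof of Proposition \ref{peel}, $I_0$ is generated in degrees $\le n-D$. Adjoining a variable does not change the regularity, and multiplying by a form adds its degree. Hence $\reg I=\reg(x^DI_0)\le\St(\ell+2,n)$, where $x$ is any variable of the ring of $I_0$.

In case (a), let $J_q$ be the ideal generated by $V^{(q)}$, for $i\le q\le r$. By Gotzmann's theorem $J_i$ is $n$-regular, and for $m\ge n$ we have
\[
\dim[J_i]_m=\tau(m),\qquad\text{where }\tau(m)=|(S_{m-n}\Lambda)^{(i)}|.
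\]
Suppose that $q>i$ and that $J_{q-1}$ is $m$-regular, with $m\ge n$. Put $c=q-i$. We claim that
\begin{equation}\label{satbound}
\dim[J_q^{sat}/J_q]_m\le\binom{m+c}{c}-1.
\end{equation}

Let $\Lambda_1\subset\Lambda_2$ be the lex segments, in $q$ variables, of $[J_q]_m$ and $[J_q^{sat}]_m$. By the theorems of Green and Macaulay, $\Lambda_1$ contains $(S_{m-n}\Lambda)^{(q)}$. So $|\Lambda_1^{(i)}|\ge\tau(m)$. The image of $J_q^{sat}$ in $S/(U_i)$ lies in $J_i^{sat}$, which agrees with $J_i$ in degree $m$. So Green's theorem gives $|\Lambda_2^{(i)}|\le\tau(m)$. Therefore $\Lambda_2\setminus\Lambda_1$ is an interval of monomials, none of which lies in $K[x_1,\dots,x_i]$.

Group the monomials of degree $m$ according to their exponents in $x_1,\dots,x_{i-1}$. Each group is an interval with at most $\binom{m+c}c$ elements, and its first element lies in $K[x_1,\dots,x_i]$. So $\Lambda_2\setminus\Lambda_1$ lies in one group and misses its first element. This proves (\ref{satbound}).

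By Lemma \ref{mumford}, $J_{i+c}$ is $m_c$-regular, where
\[
m_0=n,\qquad m_c=m_{c-1}+\binom{m_{c-1}+c}{c}-1 .
\]
We have $m_1=2n$. For $c\ge2$, the estimate $\binom{m+c}c\le(m+1)^c$ gives $m_c+2\le(m_{c-1}+2)^c$. Hence $m_c\le(2n+2)^{c!}$. Since $r-i\le\ell+2$, the proof is complete.
\end{proof}

\begin{rem}
Let $V$ be spanned by $m$ independent forms of degree $n$. After adding variables, which does not change the regularity, we may assume that $r\ge m$. Then $\dim S_1V\le mr$ and $\dim S_1\Lambda=mr-\binom m2$, so $\delta(V)\le\binom m2$. Thus any bound on the regularity in terms of $n$ and $\ell$ contains Stillman's bound for forms of one degree, and the appearance of $\St$ cannot be avoided.

Nor can the theorem be proved by waiting for the growth to become maximal. For $J=(x_1^2,x_2^2)$ in many variables, the lex ideal keeps acquiring generators, at a rate governed by the Hamilton numbers \cite{AH2}. Yet $\reg J=3$.
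\end{rem}

\section{Geometric consequences}

Let $R=K[x_0,\dots,x_r]$ and let $Z\subset\mathbb P^r$ be a closed subscheme, with saturated ideal $I_Z$. Let $L$ be a general linear form. The first difference $\Delta h_Z$ of the Hilbert function of $Z$ is the Hilbert function of $R/(I_Z,L)$. When $Z$ is finite, it is the $h$-vector of $Z$.

\begin{thm}\label{decomposition}
Assume that $\Delta h_Z(n)=k>0$ and $\Delta h_Z(n+1)=k^{\langle n\rangle}-\ell$, where $\ell<b=mg(k,n)$. Then there is a subscheme $X\subset\mathbb P^r$ with the following properties.
\begin{itemize}
\item[(a)] $X$ is defined by an ideal that is built from $\ell+2$ forms and has at most $r-b-1$ generators, all of degree $\le n$. In particular, every irreducible component of $X$ has dimension at least $b+1$.
\item[(b)] $X$ is contained in the base scheme of $[I_Z]_n$, and coincides with it outside a finite set.
\item[(c)] The scheme $Z_1=Z\cap X$ has ideal $I_Z+I_X$. We have $[I_{Z_1}]_t=[I_X]_t$ for $t\le n$, and
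\[
\Delta h_{Z_1}(t)=\begin{cases}G(t)&\text{for }t\le n,\\ \Delta h_Z(t)&\text{for }t\ge n.\end{cases}
\]
\item[(d)] If $Z$ is finite and $k=\sum_{i=j}^n\binom{a_i+i}{i}$ is the $n$-binomial expansion, then
\[
\deg Z_1=\sum_{i=j}^n\binom{a_i+i+1}{i}+\sum_{t>n}\Delta h_Z(t).
\]
If $Z$ is also reduced, then $Z_2=Z\setminus Z_1$ imposes independent conditions on forms of degree $n-1$.
\end{itemize}
\end{thm}

\begin{proof}
Let $W=[I_Z]_n$, and let $V$ be its image in $R/(L)\cong S$. Then $\delta(V)\le\ell<b$, so $V$ is weakly critical by Theorem \ref{structure}. Lemma \ref{lift} gives a weakly critical space $\widetilde W\supset W$. Let $\widetilde I$ be its ancestor ideal and let $X$ be the scheme defined by $\widetilde I$.

The ideal $\widetilde I$ contains $[I_Z]_t$ for $t\le n$. By Lemma \ref{restrict}, $\times L$ is injective on $R/\widetilde I$ in degrees $<n$. Since $W$ and $\widetilde W$ both map onto $V$, we get
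\begin{equation}\label{key}
\widetilde W=W+L\cdot[\widetilde I]_{n-1}.
\end{equation}
As $\widetilde I$ is generated in degrees $\le n$, the module $\widetilde I/(W)$ has finite length modulo $L$. So its support in $\mathbb P^r$ is finite, which proves (b).

Put $I_1=I_Z+\widetilde I$ and $M=I_1/I_Z$. By (\ref{key}), $\times L:[M]_t\to[M]_{t+1}$ is surjective for $t\ge n-1$. It is injective because $M\subset R/I_Z$. Applying the Snake Lemma to
\[
0\to M\to R/I_Z\to R/I_1\to0,
\]
we see that $\times L$ is injective on $R/I_1$ in degrees $\ge n-1$. It is also injective in lower degrees, since $I_1$ and $\widetilde I$ agree in degrees $\le n$. Hence $I_1$ is saturated, so $I_1=I_{Z_1}$ and $\widetilde I\subset I_X\subset I_1$. For $t\le n$, $\Delta h_{Z_1}(t)$ is computed by the ancestor ideal of $V$, so it equals $G(t)$. For $t\ge n$ it equals $\Delta h_Z(t)$, because $\dim[M]_t$ is constant from degree $n-1$ on. This proves (c).

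For (a), note that $\widetilde I$ has at most $p=r-b-1$ generators. We also have $R_1\widetilde W:L\subset[I_1]_n=\widetilde W$. Apply (\ref{section}) to $\widetilde W$. Then $\alpha=0$, and the sum is empty because $\dim V=\lambda_r(n)$. So $\delta(\widetilde W)=\delta(V)\le\ell$, and Proposition \ref{peel} applies.

The formula in (d) follows by summing (c) over $t$. If $Z$ is reduced, then $M$ embeds in $R/I_{Z_2}$, and $\dim[M]_{n-1}=\deg Z-\deg Z_1=|Z_2|$. This gives the last assertion.
\end{proof}

\begin{ex}
Let $r\ge5$ and $n\ge3$. Let $Z\subset\mathbb P^r$ be a finite set with
\[
\Delta h_Z(n)=\dim S_n-\dim S_{n-2}-1,\qquad \Delta h_Z(n+1)=\dim S_{n+1}-\dim S_{n-1}-r .
\]
Here $P=(x_1^2,x_1x_2^{n-1})$, $\ell=1$ and $b=r-3$. So $X$ is cut out by a quadric and a form of degree $n$. The points of $Z$ off $X$ are separated by forms of degree $n-1$.
\end{ex}

\begin{rem}
The hypothesis $\ell<b$ cannot be weakened to $\ell\le b$. For $n\ge2$, let $Z$ be a large set of points on a rational normal curve in $\mathbb P^{n+1}$. Its $h$-vector begins $(1,n+1,n+1,\dots)$, so $\ell=b=1$. But the base locus is the curve, and (a) and (b) cannot both hold. Note also that the theorem does not cover the case $k\le n$ studied in \cite[Sections 4 and 5]{CM}, where $b=0$.
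\end{rem}

\section{Further questions}

We close with some problems that these results leave open.

\begin{enumerate}
\item What is the best bound on the regularity for $\ell=1$ and $\ell=2$? In particular, does almost maximal growth imply $\reg J\le2n-1$? This value is attained by two general forms of degree $n$.

\item What is the largest possible value of $\delta_A(n+d)$ for given $\ell$ and $d\ge2$? Iterating Theorem \ref{persistence}(b) gives an upper bound.

\item Is there an exact form of Theorem \ref{decomposition} when $\ell\ge mg(k,n)$ and the base locus has large dimension?

\item Do Theorems \ref{persistence} and \ref{regularity} have analogues for modules or over exterior algebras, where Gotzmann's theorem is known \cite{Ga,AHH}?
\end{enumerate}

\end{document}
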